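\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\orb}{\mathcal O}
\newcommand{\defining}[1]{\textbf{#1}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The nef cone volume formula]{A short proof of the nef cone volume
formula for generalized Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

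\begin{document}

\begin{abstract}
  Derenthal, Joyce and Teitler showed that the nef cone volumes of a
  generalized Del Pezzo surface and of its ordinary counterpart differ by a
  factor equal to the order of a Weyl group. We give a short proof that treats
  split and non-split surfaces together, over any perfect field. One
  application of Riemann--Roch replaces the determination of the effective
  cone, and an inequality between roots of equal height replaces the
  classification of Dynkin diagrams and their automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth projective geometrically rational surface over a perfect
field $\KK$. It is a \defining{generalized Del Pezzo surface} if $-K_Y$ is nef
and big, and an \defining{ordinary} one if $-K_Y$ is ample. Its
\defining{degree} is $d=K_Y^2$. A \defining{$(-n)$-curve} is a smooth rational
curve $C$ with $C^2=-n$. Write $\overline Y$ for the surface over
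$\overline\KK$, and $H_Y$ for the image of $\Gal(\overline\KK/\KK)$ in the
automorphism group of the N\'eron--Severi lattice $N^1(\overline Y)$. We call
$Y$ \defining{split} if it has a rational point and $H_Y$ is trivial.

The \defining{nef cone volume} $\alpha(Y)$ measures the set of nef classes of
anticanonical degree $1$; see Section~\ref{sec:volume}. Derenthal
\cite{Derenthal} determined it for split ordinary surfaces. Derenthal, Joyce
and Teitler then proved the following comparison.

\begin{thm}[{\cite[Theorem~1.3]{DJT}}]\label{thm:split}
  Suppose that $X$ and $Y$ are split generalized Del Pezzo surfaces of degree
  $d\le 7$ and that $X$ is ordinary. The $(-2)$-curves on $Y$ are the simple
  roots of a root system $R_Y$, and its Weyl group $W(R_Y)$ satisfies
  \[ \alpha(Y)=\frac{\alpha(X)}{\#W(R_Y)}. \]
\end{thm}

To treat non-split surfaces, they identify $N^1(X)$ with $N^1(Y)$ and attach
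volumes $\alpha(X,H)$ and $\alpha(Y,H)$ to the classes fixed by a group $H$.
Theorem~\ref{thm:split} is the case $H=1$ of their general result.

\begin{thm}[{\cite[Theorem~7.4]{DJT}}]\label{thm:main}
  Let $X$ and $Y$ be as above, and let $H$ be a group of isometries of
  $N^1(Y)$ that fixes $K_Y$ and permutes the $(-2)$-curves. The sums of the
  $H$-orbits in $R_Y$ form a root system $\orb(R_Y,H)$, and
  \[ \alpha(Y,H)=\frac{\alpha(X,H)}{\#W(\orb(R_Y,H))}. \]
\end{thm}

\begin{cor}[{\cite[Corollary~7.5]{DJT}}]\label{cor:nonsplit}
  If $Y$ is any generalized Del Pezzo surface of degree $d\le7$ over $\KK$
  with a rational point, and $X$ is split and ordinary of degree $d$, then
  \[ \alpha(Y)=\frac{\alpha(X,H_Y)}{\#W(\orb(R_{\overline Y},H_Y))}. \]
\end{cor}

Our purpose is to simplify the proof. Its last step, a count of Weyl chambers,
takes a few lines, and we keep it. Nearly all the work in \cite{DJT} goes into
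two preparatory statements, and we replace the proofs of both.

The first is that $\Nef(Y)$ is cut out of $\Nef(X)$ by the $(-2)$-curves. In
\cite[Section~3]{DJT} this is obtained by finding finitely many generators of
the effective cone. That requires a duality criterion, Demazure's structure
theorem for $(-1)$-classes, a separate argument with the $240$ such classes in
degree $1$, and the generators in the ordinary case, which are quoted from work
on Cox rings. But volumes can be compared without knowing that the cones are
polyhedral. We test nefness against the infinite set of \emph{all} classes $D$
with
\[ D^2\ge -1 \qquad\text{and}\qquad -K_Y\cdot D\ge 1. \]
These classes are effective, they include every irreducible curve other than
the $(-2)$-curves, and they are the same on $X$ and $Y$. This is the whole
geometric argument (Lemma~\ref{lem:nef}).

The second is that $R_Y$ and $\orb(R_Y,H)$ are root systems with the expected
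simple roots. In \cite[Sections~5 and~6]{DJT} this rests on another theorem of
Demazure, a calculation for each automorphism group of each connected Dynkin
diagram, and a reduction to the connected case. We show directly that every
orbit sum is the sum of an orbit of pairwise orthogonal roots
(Lemma~\ref{lem:orthogonal}). The product of the reflections in these roots
induces the reflection in their sum. This also proves that $W(\orb(R_Y,H))$
preserves the invariant nef cone of $X$, a point left implicit in \cite{DJT}.

The proof ends in Section~\ref{sec:proof}. Section~\ref{sec:inductive} is a
supplement. In \cite{DJT} the cone attached to $(Y,H)$ is defined by a list of
curves, while we define it intrinsically, and we check there that the
definitions agree. The same short argument gives the remaining main result of
\cite{DJT}, an inductive formula for $\alpha(Y)$.

\subsection*{Related work}

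Lemma~\ref{lem:nef} is a variant of a familiar use of Riemann--Roch. The
closest versions we know are those of Friedman \cite[Section~2]{Friedman} and
of Gross, Hacking and Keel \cite[Section~2]{GHK}, who follow Looijenga. For
complex surfaces with an anticanonical cycle, they compare the nef cone with
that of a generic deformation by means of the positive cone and the effective
$(-1)$-classes.

The passage from $R_Y$ to $\orb(R_Y,H)$ is a form of folding. The statements in
Section~\ref{sec:roots} and the use of products of commuting reflections are
classical; see Steinberg \cite[Section~1]{Steinberg}, Stembridge
\cite{Stembridge} and Haines \cite[Section~3]{Haines}. We prove all that we
need. The device of subtracting a multiple of $-K_Y$ and then contracting a
curve, used in Section~\ref{sec:inductive}, appears for ordinary surfaces in
Testa \cite{Testa}.

\subsection*{Manin's conjecture}

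Over a number field, $\alpha(Y)$ is one factor of the leading constant that
Peyre \cite{Peyre} predicted for the number of rational points of bounded
height. The numerators $\alpha(X,H)$ in Corollary~\ref{cor:nonsplit} are
computed in \cite{DJT} for $d\ge5$ and by Derenthal, Elsenhans and Jahnel
\cite{DEJ} for $d\le4$.

\section{Definition of the nef cone volume}\label{sec:volume}

Unless we say otherwise, $Y$ is from now on a generalized Del Pezzo surface
over an algebraically closed field. Put $N=N^1(Y)=\Pic(Y)$ and $K=K_Y$, and let
$\Delta\subset N$ be the set of $(-2)$-curves, which we identify with their
classes. For $A\subset N_\R$ write
\[ A^\vee=\{v\in N_\R : v\cdot a\ge0 \text{ for all } a\in A\}. \]
The \defining{nef cone} $\Nef(Y)$ is $A^\vee$ for the set $A$ of all
irreducible curves. Since $K^2>0$, the Hodge index theorem says that $K^\perp$
is negative definite.

\begin{defn}\label{def:alpha}
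  Let $H$ be a group of isometries of $N$ that fixes $K$ and permutes
  $\Delta$. Put $V=(N^H)_\R$, $\rho=\dim V$ and $\Nef(Y,H)=\Nef(Y)\cap V$. The
  \defining{nef cone volume} of the pair $(Y,H)$ is
  \[ \alpha(Y,H)=\frac1{(\rho-1)!}\int_{\Nef(Y,H)}e^{K\cdot v}\,dv, \]
  where $dv$ is the Lebesgue measure on $V$ for which the dual lattice of $N^H$
  has covolume $1$. We write $\alpha(Y)$ when $H$ is trivial.
\end{defn}

Because $K^\perp$ is negative definite, $H$ is finite and the form is
non-degenerate on $V$. The integral converges for the same reason, since nef
classes satisfy $v^2\ge0$ and $K\cdot v\le0$. Integrating over the level sets of
$-K\cdot v$ shows that $\alpha(Y,H)$ is the volume of the slice $-K\cdot v=1$,
which is the form of the definition in \cite{Peyre}.

Now suppose that $Y$ is defined over a perfect field and has a rational point.
The Hochschild--Serre sequence gives $\Pic(Y)=\Pic(\overline Y)^{H_Y}$
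\cite[Section~6.7]{Poonen}, and this group is $N^1(Y)$ because the form on it
is non-degenerate. An irreducible curve on $Y$ is the sum of a Galois orbit of
irreducible curves on $\overline Y$, and an invariant class meets all members
of an orbit equally. Hence $\Nef(Y)=\Nef(\overline Y,H_Y)$, and the nef cone
volume of $Y$ is
\begin{equation}\label{eq:descent}
  \alpha(Y)=\alpha(\overline Y,H_Y).
\end{equation}
In particular, for split surfaces nothing is lost by passing to the algebraic
closure.

\section{Generalized Del Pezzo surfaces}\label{sec:nef}

We use two more facts from \cite[Section~V.1]{Hartshorne}. The Riemann--Roch
theorem on a rational surface gives
\[ h^0(D)+h^0(K-D)\ \ge\ \chi(D)=1+\tfrac12(D^2-K\cdot D). \]
The adjunction formula gives $C^2+K\cdot C\ge-2$ for an irreducible curve $C$,
with equality exactly when $C$ is smooth and rational. As $\chi(D)$ is an
integer, $D^2\equiv K\cdot D \pmod 2$, and so
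\begin{equation}\label{eq:even}
  x^2\le-2 \quad\text{for every non-zero } x\in N\cap K^\perp .
\end{equation}

If $d\le7$, then $Y$ is obtained from $\PP^2$ by $9-d$ successive point
blow-ups \cite[Expos\'e~III]{Demazure}, \cite[Section~8.1]{Dolgachev}. The
total transforms $L,E_1,\dots,E_{9-d}$ of a line and of the exceptional curves
form an orthogonal basis of $N$, with $L^2=1$, $E_i^2=-1$ and
$K=-3L+\sum E_i$. Given an ordinary Del Pezzo surface $X$ of degree $d$, we use
such bases to identify $(N^1(X),K_X)$ with $(N,K)$.

\begin{lem}\label{lem:nef}
  Let $S=\{D\in N : D^2\ge-1,\ -K\cdot D\ge1\}$. Then
  \[ \Nef(Y)=S^\vee\cap\Delta^\vee \qquad\text{and}\qquad \Nef(X)=S^\vee. \]
\end{lem}

\begin{proof}
  Let $D\in S$. The nef class $-K$ is negative on $K-D$, so $h^0(K-D)=0$.
  Since $D^2-K\cdot D\ge0$, Riemann--Roch shows that $D$ is effective. Thus
  $\Nef(Y)\subset S^\vee\cap\Delta^\vee$.

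  Conversely, let $C$ be an irreducible curve. If $-K\cdot C\ge1$, adjunction
  gives $C^2\ge-1$, so $C\in S$. Otherwise $K\cdot C=0$, and \eqref{eq:even}
  and adjunction give $C\in\Delta$. This proves the first formula. The second
  is the first applied to $X$, which has the same set $S$ and no
  $(-2)$-curves.
\end{proof}

\section{Root systems and Weyl groups}\label{sec:roots}

\subsection{Root systems}

Let $V\subset N_\R$ be a subspace, and let $\Phi$ be a finite set of non-zero
vectors in $V\cap K^\perp$. For $x\in\Phi$ put
\[ s_x(v)=v-\frac{2\,v\cdot x}{x^2}\,x. \]
We call $\Phi$ a \defining{root system} if, for all $x,y\in\Phi$, we have
$s_x(y)\in\Phi$, $2\,y\cdot x/x^2\in\Z$ and $\Phi\cap\R x=\{\pm x\}$. The last
condition says that $\Phi$ is \defining{reduced}. The $s_x$ generate the finite
\defining{Weyl group} $W(\Phi)$. A linearly independent subset $B\subset\Phi$
is a set of \defining{simple roots} if every root is an integral combination of
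$B$ whose non-zero coefficients have the same sign. A root system is determined
by its simple roots.

From the general theory we need only the chamber decomposition
\cite[Section~1.12]{Humphreys}: \emph{the cones $w(B^\vee\cap V)$, for
$w\in W(\Phi)$, cover $V$ and have pairwise disjoint interiors.} This is
usually stated in the span of $\Phi$. It extends to $V$ because $W(\Phi)$ acts
trivially on the orthogonal complement of that span.

\subsection{The root system of the $(-2)$-curves}

\begin{lem}\label{lem:signs}
  If an integral combination $x$ of $(-2)$-curves has both a positive and a
  negative coefficient, then $x^2\le-4$.
\end{lem}

\begin{proof}
  Write $x=P-Q$, where $P$ and $Q$ are non-empty sums of $(-2)$-curves with no
  common component. Their classes are non-zero and $P\cdot Q\ge0$. By
  \eqref{eq:even}, $x^2\le P^2+Q^2\le-4$.
\end{proof}

A non-trivial relation among curves must have coefficients of both signs, so
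$\Delta$ is linearly independent. The set
\[ R_Y=\{r\in\Z\Delta : r^2=-2\} \]
is finite and stable under the reflections $s_r(v)=v+(v\cdot r)r$. Hence it is
a root system, and Lemma~\ref{lem:signs} shows that $\Delta$ is a set of simple
roots.

The \defining{height} $\hgt(x)$ of $x\in\Z\Delta$ is the sum of its
coefficients. By Lemma~\ref{lem:signs} again,
\begin{equation}\label{eq:height}
  x^2\le-4\quad\text{for every non-zero $x\in\Z\Delta$ of height $0$.}
\end{equation}
In particular, no root has height $0$.

\subsection{Orbit root systems}

Let $H$ and $V$ be as in Definition~\ref{def:alpha}. Since $H$ permutes
$\Delta$, it acts on $R_Y$ and preserves heights. Put
\[ \orb=\orb(R_Y,H)=\Bigl\{\,\sum_{r\in\Omega}r : \Omega
   \text{ is an $H$-orbit in } R_Y\Bigr\}\subset V\cap K^\perp. \]
The elements of $\orb$ have non-zero height, so they are non-zero.

\begin{lem}\label{lem:orthogonal}
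  Every $\sigma\in\orb$ is the sum of an $H$-orbit of pairwise orthogonal
  roots.
\end{lem}

\begin{proof}
  Let $\sigma$ be the sum of the orbit $\Omega$. For distinct $r,r'\in\Omega$,
  applying \eqref{eq:height} to $r-r'$ gives $r\cdot r'\ge0$. As $\sigma$ is
  invariant, every $r\in\Omega$ satisfies
  \[ -2+\sum_{r'\in\Omega\setminus\{r\}}r\cdot r'
     = r\cdot\sigma=\frac{\sigma^2}{\#\Omega}<0. \]
  So the sum over $r'$ is $0$ for all $r$, or $1$ for all $r$. In the first
  case we are done. In the second, $\Omega$ splits into mutually orthogonal
  pairs $\{r,r'\}$ with $r\cdot r'=1$. The vectors $r+r'$ are then pairwise
  orthogonal roots that form one $H$-orbit with sum $\sigma$.
\end{proof}

\begin{prop}\label{prop:orbit}
  The set $\orb$ is a root system, and the sums of the $H$-orbits in $\Delta$
  form a set $B$ of simple roots. For $\sigma\in\orb$, the reflection
  $s_\sigma$ of $V$ is the restriction of an element of $W(R_Y)$.
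\end{prop}

\begin{proof}
  Write $\sigma=r_1+\dots+r_m$ as in Lemma~\ref{lem:orthogonal}, so that
  $\sigma^2=-2m$. The product $w=s_{r_1}\cdots s_{r_m}$ is given on $N_\R$ by
  \[ w(v)=v+\sum_{i=1}^m (v\cdot r_i)\,r_i. \]
  It preserves $R_Y$ and commutes with $H$, so it permutes $\orb$. If $v\in V$,
  then $v\cdot r_i=v\cdot\sigma/m=-2\,v\cdot\sigma/\sigma^2$ for every $i$.
  Therefore $w|_V=s_\sigma$, and $2\,v\cdot\sigma/\sigma^2$ is an integer for
  $v\in\orb$.

  The elements of $B$ have disjoint supports in $\Delta$, so they are linearly
  independent. The coefficients of $\sigma$ with respect to $\Delta$ are
  integers of one sign and are constant on $H$-orbits. Hence $\sigma$ is an
  integral combination of $B$ with coefficients of one sign.

  Finally, suppose that $\orb$ is not reduced. Then it contains some $\sigma$
  and $\tau=c\sigma$ with $c>1$, and $2\,\sigma\cdot\tau/\tau^2=2/c\in\Z$
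  forces $c=2$. Write $\sigma$ as above and $\tau=q_1+\dots+q_n$ in the same
  way. Comparing squares gives $n=4m$, and comparing heights then gives
  $\hgt(r_1)=2\hgt(q_j)$. In particular $r_1\ne q_j$, so $r_1\cdot q_j\ge-1$ by
  \eqref{eq:even} applied to $r_1-q_j$. Since
  $\sum_j r_1\cdot q_j=2\,r_1\cdot\sigma=-4$, we may assume
  $r_1\cdot q_1=r_1\cdot q_2=-1$. Then $r_1-q_1-q_2$ has square $-2$ and
  height $0$, contradicting \eqref{eq:height}.
\end{proof}

\section{Weyl groups and nef cone volume}\label{sec:proof}

We can now carry out the chamber count of \cite{DJT}.

\begin{proof}[Proof of Theorems~\ref{thm:split} and~\ref{thm:main} and
Corollary~\ref{cor:nonsplit}]
  The assertions about root systems were proved in Section~\ref{sec:roots}. A
  class in $V$ is non-negative on a $(-2)$-curve if and only if it is
  non-negative on the sum of its orbit. So $\Delta^\vee\cap V$ is the closed
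  chamber $\Gamma=B^\vee\cap V$ of $\orb$, and Lemma~\ref{lem:nef} gives
  \[ \Nef(X,H)=S^\vee\cap V,\qquad \Nef(Y,H)=\Nef(X,H)\cap\Gamma. \]
  The elements of $W(R_Y)$ are isometries of $N$ fixing $K$, so they preserve
  $S$. By Proposition~\ref{prop:orbit}, the group $W(\orb)$ therefore preserves
  $\Nef(X,H)$. It is generated by reflections fixing $K$, so it also preserves
  the measure $e^{K\cdot v}\,dv$. The chamber decomposition now yields
  \[ \int_{\Nef(X,H)}e^{K\cdot v}\,dv
     =\sum_{w\in W(\orb)}\int_{\Nef(X,H)\cap w\Gamma}e^{K\cdot v}\,dv
     =\#W(\orb)\int_{\Nef(Y,H)}e^{K\cdot v}\,dv. \]
  This is Theorem~\ref{thm:main}. Taking $H=1$ gives Theorem~\ref{thm:split}.
  Taking the pair $(\overline Y,H_Y)$ and using \eqref{eq:descent} gives
  Corollary~\ref{cor:nonsplit}.
\end{proof}

\begin{example}
  Suppose that $\overline Y$ has exactly two $(-2)$-curves $\delta$ and
  $\delta'$, and that they are Galois conjugate. Then $R_{\overline Y}$ has
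  type $2\mathbf A_1$ or $\mathbf A_2$; these are the two cases in the proof of
  Lemma~\ref{lem:orthogonal}. In both, $\orb=\{\pm(\delta+\delta')\}$ and
  $\alpha(Y)=\alpha(X,H_Y)/2$.
\end{example}

\begin{rem}
  The hypothesis $d\le7$ served only to identify $(N^1(X),K_X)$ with $(N,K)$.
  The proof therefore applies also to $X=\PP^1\times\PP^1$ and the Hirzebruch
  surface $Y=\mathbb F_2$, whose nef cone volumes are $1/4$ and $1/8$.
\end{rem}

\section{Inductive method}\label{sec:inductive}

Nothing in this section has been used above. We assume $d\le7$ and let
$\mathcal E$ be the set of $(-1)$-curves on $Y$. It contains the last
exceptional curve. It is finite, because the equations $E^2=K\cdot E=-1$ define
a compact subset of $N_\R$. By adjunction, $\mathcal E\cup\Delta$ is the set of
\defining{negative curves}, that is, of irreducible curves with negative
square.

For $E\in\mathcal E$, let $\pi_E\colon Y\to Y_E$ be its contraction. Pullback
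identifies $N^1(Y_E)$ with $N\cap E^\perp$. We have $K_{Y_E}^2=d+1$ and
$K_{Y_E}\cdot u=K\cdot\pi_E^*u$ for all $u$, so $Y_E$ is a generalized Del Pezzo
surface of degree $d+1$. The next statement is the dual form of
\cite[Theorem~3.10]{DJT}.

\begin{prop}\label{prop:negative}
  A class $v\in N_\R$ that is non-negative on all negative curves is nef.
\end{prop}

\begin{proof}
  We use descending induction on $d$. If $d=7$, each of $E_1$, $E_2$ and
  $L-E_1-E_2$ is a sum of negative curves, whether or not the two blown-up
  points are infinitely near. So $v=aL-b_1E_1-b_2E_2$ with $b_i\ge0$ and
  $a\ge b_1+b_2$. A curve $C=a'L-b_1'E_1-b_2'E_2$ with $C^2\ge0$ has
  $a'\ge|b_i'|$, and hence $v\cdot C\ge a'(a-b_1-b_2)\ge0$.

  If $d\le6$, choose $E\in\mathcal E$ for which $t=v\cdot E\ge0$ is least. Then
  $v+tK$ is still non-negative on all negative curves, and it vanishes on $E$.
  Thus $v+tK=\pi_E^*u$ for some $u$. The strict transform of a negative curve
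  on $Y_E$ is negative, so $u$ is non-negative on all negative curves on $Y_E$.
  By induction $u$ is nef, and so is $v=t(-K)+\pi_E^*u$.
\end{proof}

\begin{cor}
  The cone $\Nef(Y,H)$ of Definition~\ref{def:alpha} equals the one defined in
  \cite[Section~7]{DJT}, namely the set of $v\in V$ that are non-negative on
  the sum of the $H$-orbit of each negative curve.
\end{cor}

\begin{proof}
  An invariant class is non-negative on an orbit sum if and only if it is
  non-negative on every member of the orbit. Now apply
  Proposition~\ref{prop:negative}.
\end{proof}

The expression $v=t(-K)+\pi_E^*u$ also describes the subdivision of the nef
cone used in \cite{Derenthal} and \cite[Section~4]{DJT}, so the inductive
formula follows as it does there.

\begin{thm}[{\cite[Theorem~1.2]{DJT}}]
  Every split generalized Del Pezzo surface $Y$ of degree $d\le7$ satisfies
  \[ \alpha(Y)=\frac1{d(9-d)}\sum_{E\in\mathcal E}\alpha(Y_E). \]
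\end{thm}

\begin{proof}
  Let $\Gamma_E$ be the set of nef classes $v$ with $v\cdot E\le v\cdot E'$ for
  all $E'\in\mathcal E$. These cones cover $\Nef(Y)$, and any two of them meet
  inside a hyperplane. If $v\in\Gamma_E$ and $t=v\cdot E$, then $v+tK$ is nef
  by Proposition~\ref{prop:negative}. Hence
  \[ v=t(-K)+\pi_E^*u\qquad\text{with } t\ge0 \text{ and } u\in\Nef(Y_E). \]
  Conversely, every class of this form lies in $\Gamma_E$. Since
  $-K\cdot E=1$, we have $N=\Z K\oplus\pi_E^*N^1(Y_E)$. Both $N$ and $N^1(Y_E)$
  are self-dual, so $dv=dt\,du$. Also $K\cdot v=-td+K_{Y_E}\cdot u$. As $N$ has
  rank $10-d$, we obtain
  \[ (9-d)!\,\alpha(Y)
     =\sum_{E\in\mathcal E}\int_0^\infty e^{-td}\,dt
       \int_{\Nef(Y_E)}e^{K_{Y_E}\cdot u}\,du
     =\frac{(8-d)!}{d}\sum_{E\in\mathcal E}\alpha(Y_E). \qedhere \]
\end{proof}

\end{document}
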